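\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of maximal estimates for spherical means]{A short proof of the maximal estimates for \\
generalized spherical means of radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self-contained proof of the theorem of Ciaurri, Nowak and Roncal on power weighted $L^p$ bounds
for the generalized spherical maximal operator on radial functions. The argument covers the whole optimal range
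found later by Nowak, Roncal and Szarek, endpoint included. It consists of one $L^{p'}$ estimate of the kernel,
derived from Bessel function asymptotics, followed by H\"older's inequality and Marcinkiewicz interpolation.
The kernel is never computed, and all values of the parameters are treated at once.
\end{abstract}

\maketitle

\section{Preliminaries and statement of results} \label{sec:prel}

This note revisits the main theorem of Ciaurri, Nowak and Roncal \cite{CNR2}. That theorem concerns a two-parameter
family of integral operators on the half-line, and gives conditions under which the associated maximal operator
preserves a power weighted $L^p$ space. The existing proofs start from precise pointwise bounds for the kernel and
treat its various regimes one by one. We show that it suffices to know the support of the kernel and a single norm of it,
and that both can be read off from the definition.

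For $\a > -1$, $\a+\b > -1/2$ and $t,x>0$ put
$$
M_t^{\a,\b}f(x)=\int_0^{\infty}K^{\a,\b}_t(x,z)f(z)\, z^{2\a+1}dz, \qquad
M_*^{\a,\b}f(x)=\sup_{t>0}\big|M_t^{\a,\b}f(x)\big|,
$$
where
\begin{equation} \label{ker}
K_t^{\a,\b}(x,z) = \frac{2^{\a+\b}\Gamma(\a+\b+1)}{t^{\a+\b}(xz)^{\a}} \int_0^{\infty} J_{\a+\b}(ty)
	J_{\a}(xy) J_{\a}(zy)\, y^{1-\a-\b}\, dy.
\end{equation}
Here $J_{\nu}$ is the Bessel function of the first kind, and the integral is an improper one, convergent for $z \neq |t \pm x|$.
When $\a=n/2-1$, these operators describe how Stein's generalized spherical means of order $\b$ in $\RR^n$ \cite{Stein}
act on profiles of radial functions; see \cite[Corollary 4.2]{CNR} and the survey \cite{Ro}.

Power weighted estimates for $\a=n/2-1$ and $\b=0$ or $\b=(3-n)/2$ are due to Duoandikoetxea, Moyua and
Oruetxebarria \cite{DMO,DMO2}. The result for general parameters reads as follows.

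\begin{thm}[{\cite[Theorem 1.5]{CNR2}}] \label{thm:main}
Let $\a > -1$, $\a+\b > -1/2$, $1 < p < \infty$ and $\delta \in \RR$. Suppose that
\begin{equation} \label{cnd0}
\frac{1}{p} < \a + \b + \frac{1}2
\end{equation}
and that one of the following holds:
\begin{itemize}
\item[(a)] $\b \ge 1$ and $-1 < \delta < (2\a+2)p-1$;
\item[(b)] $0 < \b < 1$ and $-\b/d < \delta < (2\a+\b+1)p-1$, where $d=[\b \vee (\a+\b+1/2)]\wedge 1$,
the value $\delta=-\b/d$ being also allowed if $\a+\b > 1/2$;
\item[(c)] $\b \le 0$ and $-\b p < \delta < (2\a+\b+1)p-1$,
the value $\delta=-\b p$ being also allowed if $\b$ is an integer or $\a+\b > 1/2$.
\end{itemize}
Then $M^{\a,\b}_*$ is bounded on $L^p(\RR_+,x^{\delta}dx)$.
\end{thm}

Nowak, Roncal and Szarek later enlarged this range until it matched the necessary conditions of
\cite[Proposition 1.6]{CNR2}. We state the positive part of their result.

\begin{thm}[{\cite[Theorem A]{NRS}}] \label{thm:sharp}
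Let $\a > -1$, $\a+\b > -1/2$, $1 < p < \infty$ and $\delta \in \RR$. Suppose that \eqref{cnd0} holds and
\begin{equation} \label{cnd1}
-\b p \le \delta, \qquad -1 < \delta < \big(2\a+(\b\wedge 1)+1\big)p-1.
\end{equation}
Then $M^{\a,\b}_*$ is bounded on $L^p(\RR_+,x^{\delta}dx)$.
\end{thm}

The proof in \cite{CNR2} relies on kernel estimates in eight cases, obtained in \cite[Section 3]{CNR} by expressing \eqref{ker}
through Legendre functions. It then uses six regions of the $(t,x,z)$ space, weighted bounds for six auxiliary operators,
and four cases for $(\a,\b)$. The proof in \cite{NRS} refines this scheme. Another route, through the radial local smoothing
estimate of M\"uller and Seeger \cite{MS}, is indicated in \cite[Section 1]{NRS}; it concerns unweighted
$L^p(\RR^n)$ and misses the endpoint $\delta=-\b p$.

Our contribution is a new proof of Theorem \ref{thm:sharp}, and hence of Theorem \ref{thm:main}. Its only external
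ingredients are textbook properties of Bessel functions, the Hardy-Littlewood maximal theorem and the Marcinkiewicz
interpolation theorem. It goes through the following inequality, where $\mathcal{M}$ is the Hardy-Littlewood
maximal operator on $\RR$ and functions on $\RR_+$ are extended by zero.

\begin{propo} \label{prop:point}
Under the assumptions of Theorem \ref{thm:sharp}, let $f \in L^p(\RR_+,x^{\delta}dx)$ and $g(z)=z^{\delta/p}f(z)$.
Then the integrals defining $M_t^{\a,\b}f(x)$ converge absolutely and
\begin{equation} \label{point}
x^{\delta}\big[M_*^{\a,\b}f(x)\big]^p \lesssim \mathcal{M}\big(|g|^p\big)(x) + \frac{\|g\|_p^p}{x},
\end{equation}
with a constant independent of $f$ and $x>0$.
\end{propo}

By itself \eqref{point} gives only a weak type bound. However, once the ratio $\delta/p$ is fixed, the only non-strict
inequality among the assumptions no longer involves $p$. We may therefore move $p$ in both directions and interpolate,
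and the endpoint $\delta=-\b p$ needs no separate argument.

The devices combined here have precedents. The splitting at $t=x/2$ is the one used in \cite{DMO2,CNR2}.
Majorization by a Hardy-Littlewood term plus a power of $x$ times a norm of $f$ is a known way to weak type results for
radial functions; compare Colzani, Cominardi and Stempak \cite{CoCoSt}, who treat $\a+\b=1/2$.
Wang \cite[Section 3.2]{Wa} combines $L^{p'}$ norms of kernels with H\"older's inequality to handle large radii in hyperbolic spaces.
Our bound \eqref{piece} for a dyadic piece of the kernel is of a type standard in the theory of Hankel multipliers,
see Garrig\'os and Seeger \cite[Proposition 3.1]{GS}. Finally, putting the weight into the operator rather than into the measure
in a weak type estimate is a classical idea, see e.g.\ Muckenhoupt and Wheeden \cite{MW}.

\subsection*{Structure of the paper}
In Section \ref{sec:prep} we list the facts on Bessel functions that we use, locate the support of the kernel and estimate its norm.
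In Section \ref{sec:proof} we deduce, in this order, Proposition \ref{prop:point}, Theorem \ref{thm:sharp} and Theorem \ref{thm:main}.

\subsection*{Notation}
We let $\RR_+=(0,\infty)$, write $\|\cdot\|_p$ for the norm of the unweighted space $L^p(\RR_+,dx)$, and set $p'=p/(p-1)$.
Maximum and minimum are denoted by $\vee$ and $\wedge$. Constants implicit in $\lesssim$ and $\simeq$ may depend on
the fixed parameters and on the number of derivatives taken, but not on the variables unless we say so.

\section{Technical preparation} \label{sec:prep}

From now on we drop the superscripts $\a,\b$ and write
$$
a=\a+\frac12 > -\frac12, \qquad \la=\a+\b+\frac12 > 0, \qquad j_{\nu}(s)=s^{-\nu}J_{\nu}(s).
$$
With $c=2^{\a+\b}\Gamma(\a+\b+1)$, formula \eqref{ker} becomes
\begin{equation} \label{ker2}
K_t(x,z) = c\int_0^{\infty} j_{\a+\b}(ty)\, j_{\a}(xy)\, j_{\a}(zy)\, y^{2a}\, dy.
\end{equation}
We also fix a smooth function $\varphi$ on $\RR$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

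\subsection{Bessel functions} \label{ssec:21}

Let $H_{\nu}^{+}=H_{\nu}^{(1)}$ and $H_{\nu}^{-}=H_{\nu}^{(2)}$ be the Hankel functions of real order $\nu$.
We take the following from \cite[\S\S 10.2, 10.4, 10.7, 10.11, 10.17]. The function $j_{\nu}$ is even and entire,
$2J_{\nu}=H_{\nu}^{+}+H_{\nu}^{-}$, and
\begin{align}
|H_{\nu}^{\pm}(s)| & \lesssim |s|^{-1/2}e^{\mp \im s}, && |s|\ge 1, \quad -\pi/2 \le \pm\arg s \le \pi, \label{Hlarge}\\
|H_{\nu}^{+}(s)| & \lesssim |s|^{-|\nu|}\log(2/|s|), && 0<|s|\le 1, \quad 0 \le \arg s \le \pi, \label{Hsmall}\\
H_{\nu}^{+}(e^{i\pi}s) & = -e^{-i\pi\nu}H_{\nu}^{-}(s), && s>0. \label{Hrefl}
\end{align}
In particular, $|j_{\nu}(s)| \lesssim (1+|s|)^{-\nu-1/2}e^{|\im s|}$ on $\mathbb{C}$. Moreover, for $s>0$ and $\ell=0,1,2,\ldots$,
\begin{equation} \label{symb}
j_{\nu}(s)=e^{is}b_{+}(s)+e^{-is}b_{-}(s), \qquad \big|s^{\ell}\, b_{\pm}^{(\ell)}(s)\big| \lesssim (1+s)^{-\nu-1/2}.
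\end{equation}
Indeed, take $b_{\pm}(s)=\frac12 e^{\mp is}\big[\varphi(s)j_{\nu}(s)+(1-\varphi(s))s^{-\nu}H^{\pm}_{\nu}(s)\big]$.
These functions are smooth on $[0,\infty)$. For $s>2$ the bound follows from \eqref{Hlarge} and Cauchy's estimates
for $e^{\mp i\zeta}\zeta^{-\nu}H^{\pm}_{\nu}(\zeta)$ in the disc $|\zeta-s|\le s/2$.

\subsection{Support of the kernel} \label{ssec:22}

The next fact is classical, cf.\ \cite[\S 13.46]{Wat}. We include the usual contour argument.

\begin{lema} \label{lem:supp}
If $|x-z|>t$, then $K_t(x,z)=0$.
\end{lema}

\begin{proof}
By symmetry we may assume $z>x+t$; in this proof constants may depend on $t,x,z$.
The function $F(y)=j_{\a+\b}(ty)j_{\a}(xy)$ is even and entire.
Let $h(s)=s^{\a+1}H_{\a}^{+}(s)$ for $0\le \arg s\le \pi$. By \eqref{Hrefl} we have $h(s)+h(-s)=2s^{2a}j_{\a}(s)$ for $s>0$, so
$$
K_t(x,z)=\frac{c}{2z^{2a}}\, \lim_{\substack{\varepsilon\to 0 \\ R\to\infty}} \int_{\varepsilon<|y|<R}F(y)h(zy)\, dy.
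$$
Cauchy's theorem replaces the two segments by the upper semicircles of radii $\varepsilon$ and $R$.
The contribution of the small one tends to $0$, since $sh(s)\to 0$ as $s \to 0$ by \eqref{Hsmall} and $\a>-1$.
On the large one $|F(y)h(zy)| \lesssim R^{-\la}e^{-(z-x-t)\im y}$, so its contribution tends to $0$ by Jordan's lemma.
\end{proof}

\subsection{Norm estimate of the kernel} \label{ssec:23}

In terms of $\g=\delta/p$, conditions \eqref{cnd0} and \eqref{cnd1} together say that
\begin{equation} \label{cnd}
a-\g \le \la, \qquad \frac1p < \la, \qquad 0 < \g+\frac1p < (2a+1)\wedge(a+\la).
\end{equation}
Define
$$
k_t(z)=z^{2a-\g}K_t(1,z).
$$

\begin{lema} \label{lem:norm}
If $1<p<\infty$ and $\g \in \RR$ satisfy \eqref{cnd}, then
$$
\|k_t\|_{p'} \lesssim (t\wedge 1)^{-1/p}, \qquad t>0.
$$
\end{lema}

\begin{proof}
Let $\psi(y)=\varphi(y)-\varphi(2y)$, which is supported in $[1/2,2]$. For $N\in 2^{\mathbb{Z}}$ let $k_{t,N}$ be obtained from $k_t$
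by inserting $\psi(y/N)$ into the integral \eqref{ker2}. After rescaling $y$,
\begin{equation} \label{kN}
k_{t,N}(z)=c\,N^{\g+1}(Nz)^{2a-\g}\int_{1/2}^{2} j_{\a+\b}(Nty)\,j_{\a}(Ny)\,j_{\a}(Nzy)\,\psi(y)\,y^{2a}\, dy.
\end{equation}
For $R \in 2^{\mathbb{Z}}$ and $y>0$, the sum $\sum_{N\le R}\psi(y/N)=\varphi(y/R)=-\int_1^2\varphi'(s)\chi_{(0,Rs)}(y)\,ds$ is an
average of sharp cutoffs. The integrand in \eqref{ker2} is integrable near $0$, so letting $R\to\infty$ gives
$k_t(z)=\sum_N k_{t,N}(z)$ for $z\neq|t\pm1|$. It is thus enough to bound $\sum_N\|k_{t,N}\|_{p'}$.

By \eqref{symb}, the integral in \eqref{kN} is a sum of eight terms $\int e^{iN(\pm t\pm 1\pm z)y}A(y)\,dy$, where
each $A$ is smooth, supported in $[1/2,2]$ and satisfies
$$
|A^{(\ell)}(y)| \lesssim (1+Nt)^{-\la}(1+N)^{-a}(1+Nz)^{-a}, \qquad \ell=0,1,2,\ldots.
$$
For each choice of signs, $|\pm t\pm 1\pm z|\ge|z-r|$ with $r=|t-1|$ or $r=t+1$.
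Fix an integer $m\ge|a-\g|+1$. Integrating by parts $m$ times when $N|z-r|>1$, we get
\begin{equation} \label{piece}
|k_{t,N}(z)| \lesssim \frac{N^{\g+1}}{(1+Nt)^{\la}(1+N)^{a}}\sum_{r=|t\pm1|} W(Nz,Nr),
\end{equation}
where
$$
W(u,v)=\Big(\frac{u}{1+u}\Big)^{2a-\g}\frac{(1+u)^{a-\g}}{(1+|u-v|)^{m}}, \qquad u>0, \quad v \ge 0.
$$
Since $(1+u)^{a-\g}\le(1+v)^{a-\g}(1+|u-v|)^{|a-\g|}$, we have
$$
W(u,v) \lesssim (1+v)^{a-\g}\Big[u^{2a-\g}\chi_{(0,1)}(u)+\frac{1}{1+|u-v|}\Big].
$$
The bracket is bounded in $L^{p'}(du)$ uniformly in $v$, because $p'>1$ and because $\g+1/p<2a+1$ means $2a-\g>-1/p'$. Hence
\begin{equation} \label{key}
\|k_{t,N}\|_{p'} \lesssim N^{\g+1/p}\sum_{r=|t\pm1|}\frac{(1+Nr)^{a-\g}}{(1+Nt)^{\la}(1+N)^{a}}.
\end{equation}
What is left is to sum geometric series.

\noindent\textbf{Case 1.} $t<1/2$. Then $r\simeq1$. As $\g+1/p>0$ and $0<1/p<\la$, estimate \eqref{key} gives
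$$
\sum_N\|k_{t,N}\|_{p'} \lesssim \sum_{N\le1}N^{\g+1/p}+\sum_{N>1}\frac{N^{1/p}}{(1+Nt)^{\la}} \lesssim t^{-1/p}.
$$

\noindent\textbf{Case 2.} $t\ge1/2$. Then $0 \le r\le3t$. The number $\kappa=(a-\g)\vee0$ is at most $\la$ by \eqref{cnd}, so
$$
\frac{(1+Nr)^{a-\g}}{(1+Nt)^{\la}} \lesssim (1+Nt)^{\kappa-\la} \lesssim (1+N)^{\kappa-\la}.
$$
Since $\g+\kappa=a\vee\g$, estimate \eqref{key} gives
$$
\sum_N\|k_{t,N}\|_{p'} \lesssim \sum_{N\le1}N^{\g+1/p}+\sum_{N>1}N^{(a\vee\g)+1/p-a-\la} \lesssim 1.
$$
The last exponent is negative because $1/p<\la$ and $\g+1/p<a+\la$.
\end{proof}

\section{Proofs of the main results} \label{sec:proof}

We keep $\g=\delta/p$ and $g(z)=z^{\g}f(z)$, so that $\|g\|_p$ is the norm of $f$ in $L^p(\RR_+,x^{\delta}dx)$.
A change of variable in \eqref{ker2} shows that $K_{xt}(x,xz)=x^{-2a-1}K_t(1,z)$. Therefore
\begin{equation} \label{dil}
x^{\g}M_{xt}f(x)=\int_0^{\infty}k_t(z)\,g(xz)\, dz, \qquad x,t>0.
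\end{equation}

\subsection{Proof of Proposition \ref{prop:point}} \label{ssec:31}
We apply H\"older's inequality and Lemma \ref{lem:norm}. If $t\ge1/2$, then
$$
\bigg(\int_0^{\infty}|k_t(z)g(xz)|\, dz\bigg)^p \lesssim \int_0^{\infty}|g(xz)|^p\, dz=\frac{\|g\|_p^p}{x}.
$$
If $t<1/2$, we also use that $k_t$ vanishes outside $[1-t,1+t]$, by Lemma \ref{lem:supp}, and obtain
$$
\bigg(\int_0^{\infty}|k_t(z)g(xz)|\, dz\bigg)^p \lesssim \frac1t\int_{1-t}^{1+t}|g(xz)|^p\, dz \le 2\mathcal{M}\big(|g|^p\big)(x).
$$
In view of \eqref{dil}, this proves the absolute convergence and \eqref{point}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}} \label{ssec:32}
We must show that the sublinear operator
$$
Tg(x)=x^{\g}M_*\big(z^{-\g}g\big)(x)=\sup_{t>0}\bigg|\int_0^{\infty}k_t(z)\,g(xz)\, dz\bigg|
$$
is bounded on $L^p(\RR_+,dx)$. Note that $T$ is determined by $\a$, $\b$ and $\g$ alone.

Keep $\g$ fixed and let $I$ be the set of those $q\in(1,\infty)$ for which \eqref{cnd} holds with $q$ in place of $p$.
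The first inequality in \eqref{cnd} does not involve $p$ and the others are strict, so $I$ is an open set containing $p$.

Let $q\in I$ and $g\in L^q(\RR_+,dx)$. Since $k_t\in L^{q'}(\RR_+,dx)$, each integral above is continuous in $x$, and so $Tg$ is measurable.
Proposition \ref{prop:point}, applied with $(q,\g q)$ in place of $(p,\delta)$, gives
$$
[Tg(x)]^q \lesssim \mathcal{M}\big(|g|^q\big)(x)+\frac{\|g\|_q^q}{x}.
$$
The operator $\mathcal{M}$ is of weak type $(1,1)$ and $1/x$ belongs to weak $L^1$. Thus $T$ is of weak type $(q,q)$ with respect to
Lebesgue measure for every $q\in I$. Choosing $q_0<p<q_1$ in $I$ and applying the Marcinkiewicz theorem finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}} \label{ssec:33}
It suffices to check that, given \eqref{cnd0}, each of (a)--(c) implies \eqref{cnd1}. The upper bounds for $\delta$ are the same.
As for the lower ones, in (a) we have $\delta>-1>-\b p$, and in (c) we have $\delta\ge-\b p\ge0$.
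In (b), $d\ge\b$ and $d\ge\la\wedge1>1/p$, whence $-\b/d\ge-1$ and $-\b/d>-\b p$.
This settles $\delta>-\b/d$. The value $\delta=-\b/d$ is allowed only when $\la>1$, and then $d=1$ and $\delta=-\b>-1$. \qed

\begin{remark} \label{rem:complex}
The order $\a+\b$ entered only through the fact that $j_{\a+\b}$ is even and entire and through the consequences of \eqref{Hlarge}.
These persist for complex orders, with $\re\nu$ in the exponents. Taking $\la=\a+\re\b+1/2$, the same proof gives
Theorem \ref{thm:sharp} for complex $\b$, with $\re\b$ replacing $\b$ in the assumptions.
\end{remark}

\end{document}
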